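\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\title{Complete Einstein metrics can have infinitely many hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a complete Ricci-flat Lorentz metric on $\R^4$ with irreducible Killing tensors of infinitely many ranks: the algebra of polynomial integrals of its geodesic flow is not finitely generated. We also show that every $r\ge 3$ is the rank of an irreducible Killing tensor of some complete Ricci-flat Lorentz metric on $\R^4$.
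\end{abstract}

\section{Introduction}
\subsection{Definitions and results}

Let $g$ be a metric of arbitrary signature on a connected manifold. A \emph{Killing tensor of rank $r$} is a function on the cotangent bundle which is a homogeneous polynomial of degree $r$ in the momenta and is constant along the geodesic flow. Finite sums of Killing tensors form a graded algebra $\cK(g)$. A Killing tensor of rank $r\ge3$ is \emph{irreducible} if it is not a polynomial, with constant coefficients, in Killing tensors of smaller rank (these include the Killing vectors and the metric). Irreducible Killing tensors are also called \emph{hidden symmetries}. The Killing tensors of a fixed rank form a finite-dimensional space, so $\cK(g)$ is finitely generated exactly when the ranks of the irreducible ones are bounded.

Our examples are \emph{plane waves}
\begin{equation}\label{wave}
g=2\,du\,dv+dx_1^2+dx_2^2+\langle A(u)x,x\rangle\,du^2,\qquad (u,v,x)\in\R\times\R\times\R^2,
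\end{equation}
where $A(u)$ is a symmetric $2\times2$ matrix. Every such metric is geodesically complete, and it is Ricci-flat if $A$ is trace-free. Throughout the paper, $\theta:=\arctan u$. The main result is the following.

\begin{Th}\label{main}
Let $g$ be the complete real-analytic Ricci-flat metric \eqref{wave} with
\begin{equation}\label{profile}
A(u)=\frac{\kappa}{(1+u^2)^2}\begin{pmatrix}\cos2\omega\theta&\sin2\omega\theta\\ \sin2\omega\theta&-\cos2\omega\theta\end{pmatrix},
\qquad \kappa=\frac{\sqrt{35}}3,\quad \omega=\frac{\sqrt{109}}6 .
\end{equation}
Then $g$ has irreducible Killing tensors of infinitely many ranks, that is, $\cK(g)$ is not finitely generated. The same holds for the restriction of $g$ to every nonempty connected open subset of $\R^4$.
\end{Th}

Theorem \ref{main} does not say which ranks occur. If the metric may depend on the rank, all of them do, and the tensors are explicit.

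\begin{Th}\label{ranks}
For every $r\ge3$ there is a constant $\kappa$ such that the complete Ricci-flat metric \eqref{wave} with $A(u)=\kappa(1+u^2)^{-2}\diag(-1,1)$ has an irreducible Killing tensor of rank $r$. For $r=3$ one can take $\kappa=4/5$.
\end{Th}

\begin{Cor}
For every $n\ge4$ there is a complete Ricci-flat Lorentz metric on $\R^n$ whose algebra of Killing tensors is not finitely generated.
\end{Cor}

Indeed, take the product of the metric of Theorem \ref{main} with Euclidean $\R^{n-4}$. Restriction to the totally geodesic submanifold $\R^4\times\{0\}$ maps the algebra of the product onto $\cK(g)$. The bound $n\ge4$ is sharp: a three-dimensional Einstein metric has constant curvature, and its local Killing tensors are polynomials in Killing vectors \cite{Thompson}.

\begin{Rem}
The tensors of Theorems \ref{main} and \ref{ranks} are not polynomials in tensors of smaller rank, but they are \emph{rational} functions of Killing tensors of rank at most two (Lemma \ref{structure}). We do not settle whether a four-dimensional vacuum metric can have a Killing tensor of rank $\ge3$ that is functionally independent of those of smaller rank. We also do not treat Riemannian metrics.
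\end{Rem}

\subsection{History and motivation}

The best known hidden symmetry of an Einstein metric is Carter's quadratic integral for the Kerr metric \cite{Carter,WP}. A classical source of quadratic integrals is a second metric with the same unparametrized geodesics, see \cite{MT}. Gibbons asked whether this mechanism accounts for the integrals of certain Einstein metrics, and his question led Kiosak and Matveev to the results of \cite{KM}. They proved that, apart from round spheres and their quotients, a complete metric with the same geodesics as a complete Einstein metric has the same Levi-Civita connection. In dimension four they proved this without completeness, for nonconstant curvature. For these metrics, geodesic equivalence therefore yields only parallel tensors.

This leaves the question behind the one of Gibbons: how many polynomial integrals can the geodesic flow of an Einstein metric have? In particular, does a four-dimensional vacuum spacetime with an irreducible Killing tensor of rank greater than two exist?

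Gibbons, Houri, Kubiz\v n\'ak and Warnick \cite{GHKW} constructed Lorentz metrics with irreducible Killing tensors of ranks three and four, but these metrics are not Ricci-flat. Cariglia and Galajinsky \cite{CG} found Ricci-flat examples, in signature $(2,q)$ with $q\ge2$. For static axially symmetric vacuum metrics, searches in low ranks gave nonexistence results \cite{KruMat,Vollmer}. Quadratic Killing tensors of plane waves and of related metrics were studied by Keane and Tupper \cite{KT}, and higher ranks for conformally flat waves by Kruglikov and Steneker \cite{KS}. Further problems on polynomial integrals are collected in \cite{BMMT}. We know no earlier example with the properties stated in Theorem \ref{ranks}, and no earlier example of a metric, Einstein or not, whose local Killing tensors form an algebra that is not finitely generated.

Several of our ingredients are known. The two families of profiles $A(u)$ are those of plane waves with an additional conformal symmetry, whose geodesics were studied in \cite{AP}. What is special here is the choice of the constants. The quadratic integral $K$ in \eqref{integrals} comes from the homothety, as in \cite{KT}. The tensors of Theorem \ref{ranks} are modelled on the resonance integrals of the anisotropic oscillator \cite{JH}.

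Theorem \ref{main} is a counterexample to the analogue of Hilbert's fourteenth problem for geodesic flows. We describe $\cK(g)$ as the Rees algebra of a valuation. That algebras of this kind can fail to be finitely generated goes back to Rees and Nagata; see Roberts \cite{Roberts} and, for space curves, Goto, Nishida and Watanabe \cite{GNW}. The length estimate in Lemma \ref{length} follows the method of Huneke \cite{Huneke}. We do not use the theorems of these papers: the argument below is self-contained.

\section{Proof of Theorem \ref{main}}

\subsection{Schema of the proof}

In Section \ref{standard} we list seven integrals of a plane wave, one of which is the momentum $q=p_v$. We show that every Killing tensor is a sum of terms $q^{-m}f$, where $f$ belongs to the ideal $I_m$ of polynomials in the other six integrals that vanish to order $m$ along $\{q=0\}$.

In Section \ref{local} we express this order of vanishing through an algebraic curve. The constants in \eqref{profile} are chosen so that, at the complex value $u=\ii$, the curve has a branch of the form $(w^5,w^7,w^{23})+\dots$. Two numerical facts then drive the proof: $23$ is the largest integer which is not of the form $5i+7j$ with $i,j\ge0$, and $5\cdot7<2\cdot 23$.

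In Section \ref{expansion} we use these facts to construct an order function $\delta$ whose minimum on $I_m$ is exactly $5m+2$. As this is not additive in $m$, new generators are needed for all $m$, see Section \ref{end}.

\subsection{Standard formulas for plane waves}\label{standard}

In this section $A(u)$ is any real-analytic symmetric matrix. Denote the momenta conjugate to $u,v,x$ by $p_u,q,p$. The metric \eqref{wave}, as a function of the momenta, is
$$G=2qp_u+\langle p,p\rangle-q^2\langle Ax,x\rangle .$$
Along the flow of $G/2$ we have $\dot q=0$, $\dot u=q$, $\dot x=p$, $\dot p=q^2Ax$ and $\dot v=p_u-q\langle Ax,x\rangle$. Thus $x$ solves a linear equation, and $p_u$, $v$ are found by integration, which proves completeness. The Ricci tensor is $-(\operatorname{tr}A)\,du^2$.

Let $\xi(u)$ be a solution of $\xi''=A\xi$, where the prime denotes $d/du$. Direct differentiation shows that
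\begin{equation}\label{integrals}
J_\xi=\langle\xi,p\rangle-q\langle\xi',x\rangle,\qquad K=uG-q\bigl(2qv+\langle x,p\rangle\bigr)
\end{equation}
are integrals. Let $J_1,\dots,J_4$ correspond to a basis of solutions. On the set $\{u=u_0,\ q\ne0\}$, the functions $J_1,\dots,J_4,G,K,q$ are coordinates: the $J$'s determine $p$ and $qx$, then $G$ determines $p_u$ and $K$ determines $v$. In particular these seven functions are algebraically independent. On this set, $x,v,p,p_u$ are polynomials in them and in $q^{-1}$.

From now on we allow complex coefficients, and extend $\langle\,\cdot\,,\cdot\,\rangle$ bilinearly. This affects neither finite generation nor the irreducibility of a real tensor. Put
$$\cR=\C[J_1,\dots,J_4,G,K],\qquad I_m=\{f\in\cR\mid \nu(f)\ge m\}\quad(m\in\mathbb Z),$$
where $\nu(f)$ is the order of vanishing of the analytic function $f$ along $\{q=0\}$. For $f\in I_m$, the integral $q^{-m}f$ is a polynomial in the momenta.

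We recall that the Killing equation is of finite type (see for example \cite{Thompson}). On a connected manifold the Killing tensors of a given rank form a finite-dimensional space, and one that vanishes on a nonempty open set is zero.

\begin{Lemma}\label{structure}
We have $\cK(g)=\bigoplus_{m\in\mathbb Z}q^{-m}I_m$. Every Killing tensor on a connected open subset of $\R^4$ is the restriction of an element of this algebra.
\end{Lemma}

\begin{proof}
Consider the space of Killing tensors of rank $r$ on the open subset. The homothety $Z=x_1\partial_{x_1}+x_2\partial_{x_2}+2v\partial_v$ acts on it by Lie derivative. So do the Killing fields $\partial_v$ and $Y_\xi$ corresponding to $q$ and $J_\xi$. Since $[Z,Y_\xi]=-Y_\xi$ and $[Z,\partial_v]=-2\partial_v$, these Killing fields shift the generalized eigenvalues of $Z$. Hence they act nilpotently.

Let $Q$ be a tensor in this space. Take a point of the subset, with $u=u_0$, and use $(x,v,p,q,G)$ as coordinates on $\{u=u_0,\ q\ne0\}$. If $\xi(u_0)$ is the $j$-th basis vector and $\xi'(u_0)=0$, the Hamiltonian field of $J_\xi$ equals $\partial_{x_j}$ on this set. The Hamiltonian field of $q$ is $\partial_v$. By nilpotency, near the chosen point $Q|_{u=u_0}$ is a polynomial in $x,v,p,G,q^{\pm1}$. So it coincides with a finite sum $\Phi=\sum q^{-m}f_m$, where $f_m\in\cR$.

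Both $Q$ and $\Phi$ are integrals and $\dot u=q\neq0$, so they agree on an open subset of the phase space. Both are rational in the momenta. Hence $\Phi$ is a polynomial in the momenta over an open subset of $\R^4$, and by analyticity over all of $\R^4$. By the finite type property, $Q=\Phi$ wherever $Q$ is defined.

Finally, the maps $(x,v,q,p_u)\mapsto(tx,t^2v,q/t,tp_u)$, with $u$ and $p$ fixed, preserve every element of $\cR$. They also preserve the class of polynomials in the momenta. Therefore each $q^{-m}f_m$ is a polynomial in the momenta, which means $f_m\in I_m$.
\end{proof}

\subsection{Local results}\label{local}

In the rest of Section 2, $A$ is given by \eqref{profile}. We put
$$z=e^{\ii\theta/3},\qquad U=u-\ii=\frac{-2\ii z^6}{1+z^6}.$$

\begin{Lemma}\label{modes}
There are $2\times2$ matrices $Y(u)$, $\tilde Y(u)$, whose four columns form a basis of solutions of $\xi''=A\xi$, such that $Y$ is invertible and $\tilde Y=YX$, where
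\begin{equation}\label{X}
X=\begin{pmatrix}\alpha_2z^{17}&\alpha_1z^9\\ \alpha_1z^9&\alpha_0z\end{pmatrix},\qquad X'=(Y^TY)^{-1},
\end{equation}
and the $\alpha_j$ are nonzero constants.
\end{Lemma}

\begin{proof}
Let $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\Sigma=\diag(1,-1)$, so that $A=\kappa(1+u^2)^{-2}e^{\omega\theta\Omega}\Sigma e^{-\omega\theta\Omega}$. The substitution $\xi=\sqrt{1+u^2}\,e^{\omega\theta\Omega}\zeta(\theta)$ turns $\xi''=A\xi$ into
$$\zeta_{\theta\theta}+2\omega\Omega\zeta_\theta+(1-\omega^2)\zeta=\kappa\Sigma\zeta .$$
Put $\zeta=e^{\ii\lambda\theta}(e^++e^-)$ with constant vectors satisfying $\Omega e^\pm=\pm\ii e^\pm$. The matrix $\Sigma$ interchanges the eigenlines of $\Omega$, so the equation reads
\begin{equation}\label{pm}
\bigl(1-(\lambda\pm\omega)^2\bigr)e^\pm=\kappa\Sigma e^\mp .
\end{equation}
It has a nonzero solution if and only if
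$$0=\lambda^4-2(1+\omega^2)\lambda^2+(1-\omega^2)^2-\kappa^2=\Bigl(\lambda^2-\frac1{36}\Bigr)\Bigl(\lambda^2-\frac{289}{36}\Bigr).$$
We obtain a basis of solutions
$$\xi_\lambda=\sqrt{1+u^2}\,e^{\ii\lambda\theta}e^{\omega\theta\Omega}e_\lambda,\qquad\lambda=\pm\tfrac16,\ \pm\tfrac{17}6 .$$
By \eqref{pm}, the line spanned by $e_\lambda$ determines $(\lambda+\omega)^2$. Since $\omega$ is irrational, no two of the vectors $e_\lambda$ are proportional.

The Wronskian $\langle\xi_\lambda,\xi_\mu'\rangle-\langle\xi'_\lambda,\xi_\mu\rangle$ is constant, and it is also a constant multiple of $e^{\ii(\lambda+\mu)\theta}$. So it vanishes unless $\lambda+\mu=0$. Put $Y=(\xi_{-17/6},\xi_{-1/6})$ and $\tilde Y=(\xi_{17/6},\xi_{1/6})$. As the Wronskian is nondegenerate, we can rescale the columns of $\tilde Y$ so that
$$Y^TY'=Y'^TY,\qquad \tilde Y^T\tilde Y'=\tilde Y'^T\tilde Y,\qquad Y^T\tilde Y'-Y'^T\tilde Y=\mathbf 1 .$$
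The matrix $Y$ is invertible; let $X=Y^{-1}\tilde Y$. The first and third identities give $Y^TYX'=\mathbf 1$. Then $\tilde Y^T\tilde Y'=X^T(Y^TY')X+X^T$, so the second identity shows that $X$ is symmetric. The diagonal entries of $X$ are constant multiples of $e^{17\ii\theta/3}$ and $e^{\ii\theta/3}$, and the off-diagonal entry is a constant multiple of $e^{3\ii\theta}$. None of them vanishes, because no two $e_\lambda$ are proportional.
\end{proof}

Let $L,M$ be the integrals $J_\xi$ given by the columns of $Y$, and $N,P$ those given by the columns of $\tilde Y$. Put
$$h=(L,M)^T,\qquad S=K-\ii G-LN-MP,$$
so that $\cR=\C[L,G,M,P,N,S]$. On $\{q=0\}$, the functions $G$, $(N,P)^T$ and $S$ equal $\langle X'h,h\rangle$, $Xh$ and $UG-\langle Xh,h\rangle$; this will be checked in the proof of Lemma \ref{order}. Accordingly, in the field $\mathbb F=\C(L,M,z)$ of rational functions of three variables we define
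\begin{gather}
G=\frac{\ii(1+z^6)^2}{12z^5}\bigl(\alpha_0M^2+18\alpha_1LMz^8+17\alpha_2L^2z^{16}\bigr),\label{curve}\\
P_*=\alpha_0Mz+\alpha_1Lz^9,\qquad N_*=\alpha_1Mz^9+\alpha_2Lz^{17},\qquad S_*=UG-LN_*-MP_*.\label{stars}
\end{gather}
The elements $L,G\in\mathbb F$ are algebraically independent, so $\kk=\C(L,G)$ is a subfield of $\mathbb F$. Define a homomorphism of $\kk$-algebras $\Theta\colon\kk[M,P,N,S]\to\mathbb F[\eta_1,\eta_2,\eta_3]$ by
$$M\mapsto M,\qquad P\mapsto P_*+\eta_1,\qquad N\mapsto N_*+\eta_2,\qquad S\mapsto S_*+\eta_3 .$$
The \emph{order} of a polynomial or series in $\eta_1,\eta_2,\eta_3$ is the least value of $n_1+n_2+2n_3$ among its monomials $\eta_1^{n_1}\eta_2^{n_2}\eta_3^{n_3}$. Note that $\eta_3$ counts twice.

\begin{Lemma}\label{order}
For every $f\in\cR$, the number $\nu(f)$ equals the order of $\Theta(f)$.
\end{Lemma}

\begin{proof}
All functions are analytic, so we may work in the complexified phase space near one point of $\{q=0\}$. We choose a point where $\langle X''h,h\rangle\ne0$. Put $\tilde x=Y^{-1}x$. From $h=Y^Tp-qY'^Tx$ and \eqref{X} we obtain
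\begin{align*}
(N,P)^T&=Xh-q\tilde x,\\
G&=\langle X'h,h\rangle+q\rho,\\
S&=UG-\langle Xh,h\rangle-q^2\bigl(2v+\langle x,Y'\tilde x\rangle\bigr).
\end{align*}
Here $\rho$ is $2p_u$ plus terms that involve neither $p_u$ nor $v$. Thus $(u,h,\tilde x,v,\rho,q)$ are local coordinates.

By the implicit function theorem there is a function $u_*=u_*(h,G)$ with $\langle X'(u_*)h,h\rangle=G$ and $u_*=u$ on $\{q=0\}$. The difference $u-u_*$ is $q$ times an analytic function of $(u,h,\rho,q)$. Evaluate \eqref{curve} and \eqref{stars} at $z=z(u_*)$. Since $dz/du=\ii(1+z^6)^2/(12z^5)$, equation \eqref{curve} holds identically. Moreover, $u_*$ is a critical point of the function $t\mapsto(t-\ii)G-\langle X(t)h,h\rangle$, and the critical value is $S_*$. Therefore
$$P=P_*+qs_1,\qquad N=N_*+qs_2,\qquad S=S_*+q^2s_3,$$
where $s_1+\tilde x_2$ and $s_2+\tilde x_1$ depend only on $(u,h,\rho,q)$, and $s_3+2v$ does not depend on $v$. In particular, $L,M,z,s_1,s_2,s_3$ are functionally independent on $\{q=0\}$.

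The function $f$ is obtained from $\Theta(f)$ by substituting $(\eta_1,\eta_2,\eta_3)=(qs_1,qs_2,q^2s_3)$. If $\Theta(f)$ has order $m$, then $f$ is divisible by $q^m$. On $\{q=0\}$ the quotient is a nonzero polynomial in $s_1,s_2,s_3$ with coefficients in $\mathbb F$, hence a nonzero function.
\end{proof}

We regard \eqref{curve} as a curve over $\kk$ and study it at $z=0$. Let $\cO$ be the local ring of $\kk[M,P,N,S]$ at the origin.

\begin{Lemma}\label{branch}
There is a discrete valuation ring $E$ with $\kk\subset E\subset\mathbb F$ and residue field $\kk$ such that, for a uniformizer $w$,
$$\ord_wM=5,\quad \ord_wP_*=7,\quad \ord_wS_*=12,\quad \ord_wN_*=\ord_w(6S_*+5MP_*)=23 .$$
The map $f\mapsto\Theta(f)|_{\eta=0}$ makes $E$ a finitely generated $\cO$-module.
\end{Lemma}

\begin{proof}
Equation \eqref{curve} is a quadratic equation for $M$ over $\kk(z)$:
$$\alpha_0M^2+18\alpha_1Lz^8M+17\alpha_2L^2z^{16}+\frac{12\ii Gz^5}{(1+z^6)^2}=0 .$$
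Its roots have order $5/2$ in $z$. So the extension $\mathbb F/\kk(z)$ is quadratic and totally ramified at $z=0$. Let $E$ be the integral closure of $\kk[z]_{(z)}$ in $\mathbb F$. It is a discrete valuation ring with residue field $\kk$, it is finite over $\kk[z]_{(z)}$, and $\ord_wz=2$, $\ord_wM=5$.

The orders of $P_*$ and $N_*$ are read off from \eqref{stars}. By \eqref{curve},
$$6UG=(1+z^6)\bigl(\alpha_0M^2z+18\alpha_1LMz^9+17\alpha_2L^2z^{17}\bigr)=\alpha_0M^2z+18\alpha_1LMz^9+O(w^{24}).$$
Hence
$$6S_*=-5\alpha_0M^2z+6\alpha_1LMz^9+O(w^{24}),\qquad 6S_*+5MP_*=11\alpha_1LMz^9+O(w^{24}),$$
which gives the remaining orders.

The image of $\cO$ in $E$ contains $U=(S_*+LN_*+MP_*)/G$, and therefore $z^6=-U/(2\ii+U)$. So it contains $\kk[z^6]_{(z^6)}$, over which $E$ is finite.
\end{proof}

For $m\ge1$, let $d_m$ be the number of triples of nonnegative integers with $n_1+n_2+2n_3<m$.

\begin{Lemma}\label{length}
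$\dim_\kk\cO/(I_m\cO+M\cO)\le5d_m$.
\end{Lemma}

\begin{proof}
Let $W$ be the quotient of $E[\eta_1,\eta_2,\eta_3]$ by the ideal of polynomials of order $\ge m$. It is a free $E$-module of rank $d_m$. The map $\Theta$ induces a homomorphism $\cO\to W$, whose kernel is $I_m\cO$ by Lemma \ref{order}. Thus $V=\cO/I_m\cO$ is a submodule of $W$. Filtering $W$ by order and using Lemma \ref{branch}, we see that $W$ is a finitely generated $\cO$-module.

Multiplication by $M$ is injective on $W$, and $\dim W/M^nW=5nd_m$. By the Artin--Rees lemma there is $n_0$ such that $V\cap M^{n+n_0}W\subset M^nV$ for all $n$. Therefore
$$n\dim V/MV=\dim V/M^nV\le\dim W/M^{n+n_0}W=5(n+n_0)d_m .$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Expansion along the branch}\label{expansion}

Let $\hO=\kk[[M,P,N,S]]$ be the completion of $\cO$. Let $a,b,c$ be multiples of $M$, $P$, $6S+5MP$ by elements of $\kk$, normalized so that their images in $E\subset\kk[[w]]$ are
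$$a(w)=w^5(1+O(w)),\qquad b(w)=w^7(1+O(w)),\qquad c(w)=w^{23}(1+O(w)).$$
We will repeatedly use the following fact:
\begin{equation}\label{gap}
\text{every integer $\ge24$ is of the form $5i+7j$ with $i,j\ge0$, and $23$ is not.}
\end{equation}
By \eqref{gap} and $\ord_wN_*=23$, there is a power series $N_0$ without constant term such that $N_*=N_0(a(w),b(w),c(w))$. Put $\sigma=N-N_0(a,b,c)$. Then $\hO=\kk[[a,b,c,\sigma]]$. We give $a,b,c,\sigma$ the \emph{weights} $5,7,23,23$.

After rescaling $\eta_1$ and $\eta_3$ by elements of $\kk$, we have
$$\Theta(a)=a(w),\qquad\Theta(b)=b(w)+\eta_1,\qquad\Theta(c)=c(w)+\beta a(w)\eta_1+\eta_3$$
with $0\ne\beta\in\kk$. Introduce variables $y_1,y_2,y_3$ of orders $1,1,2$. Define a continuous homomorphism $\Psi\colon\hO\to\kk[y_1,y_2,y_3][[w]]$ by
\begin{equation}\label{Psi}
a\mapsto a(w),\qquad b\mapsto b(w)+\frac{w^{23}(y_1-y_3)}{\beta a(w)},\qquad c\mapsto c(w)+w^{23}y_1,\qquad\sigma\mapsto w^{23}y_2 .
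\end{equation}
For a polynomial $f$, the series $\Psi(f)$ is obtained from $\Theta(f)$ by the substitution
$$\eta_1=\frac{w^{23}(y_1-y_3)}{\beta a(w)},\qquad\eta_2=\Psi(N)-N_*,\qquad\eta_3=w^{23}y_3 .$$
These three series have orders at least $1$, $1$, $2$ in $y$. By Lemma \ref{order}, the ideal
$$H_m=\{f\in\hO\mid\Psi(f)\text{ has order}\ge m\text{ in }y\}$$
therefore contains $I_m$. Note also that a monomial $a^ib^jc^l$ of weight $n$ is sent to $w^n\bigl((1+y_1)^l+O(w)\bigr)$.

\begin{Lemma}\label{F}
There are $F\in H_2\cap\kk[[a,b,c]]$ and $0\ne\mu\in\kk$ such that
$$F=F_0(a,b)-\tfrac\mu2(c^2-a^5b^3)+(\text{terms of weight}\ge47),$$
where $F_0=b^5-a^7+(\text{terms of weight}\ge36)$, and
$$\Psi(F)=w^{46}\bigl(T+O(w)\bigr),\qquad T=-\mu\bigl(y_3+\tfrac12y_1^2\bigr).$$
\end{Lemma}

\begin{proof}
The series $b(w)^5-a(w)^7$ is $O(w^{36})$. By \eqref{gap} we can cancel its terms one at a time by monomials in $a,b$ of weight $\ge36$. This gives $F_0$ with $F_0(a(w),b(w))=0$.

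Along the branch, $\partial_bF_0=5w^{28}(1+O(w))$. The increment of $b$ in \eqref{Psi} is $\beta^{-1}w^{18}(y_1-y_3)(1+O(w))$. The higher terms of the Taylor expansion of $F_0$ in this increment are $O(w^{57})$. So, with $\mu=5/\beta$,
$$\Psi(F_0)=w^{46}\bigl(\mu(y_1-y_3)+O(w)\bigr).$$
Since $\Psi(c^2-a^5b^3)=w^{46}(2y_1+y_1^2+O(w))$, subtracting $\frac\mu2(c^2-a^5b^3)$ turns the coefficient of $w^{46}$ into $T$, which has order $2$.

We continue by induction on $n\ge47$. Modulo terms of order $\ge2$, the coefficient of $w^n$ is a linear combination of $1$ and $y_1$. By \eqref{gap} there are monomials $a^ib^j$ and $a^{i'}b^{j'}c$ of weight $n$. Their images have leading terms $w^n$ and $w^n(1+y_1)$, so subtracting a linear combination of them removes this part. In the limit we obtain $F$.
\end{proof}

We call the series
$$a^ib^jc^lF^s\sigma^t,\qquad i,l,s,t\ge0,\quad0\le j\le4,$$
\emph{standard monomials}. The part of $F$ of lowest weight is $b^5-a^7$, and the weighted homogeneous polynomials $a^ib^jc^l(b^5-a^7)^s\sigma^t$ with $j\le4$ form a basis of $\kk[a,b,c,\sigma]$. Hence each element of $\hO$ is uniquely a (possibly infinite) linear combination of standard monomials. Define the \emph{height} of a standard monomial to be
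$$n=5i+7j+23(l+2s+t).$$
Its image under $\Psi$ is then $w^n\bigl((1+y_1)^lT^sy_2^t+O(w)\bigr)$.

\begin{Lemma}\label{height}
Let $f\in H_m$, $m\ge1$. Every standard monomial occurring in $f$ either has height $>23m$ or equals $F^s\sigma^t$ with $2s+t=m$.
\end{Lemma}

\begin{proof}
The monomials $F^s\sigma^t$ with $2s+t=m$ belong to $H_m$. After subtracting them we may assume that they do not occur in $f$. Suppose that the least height $n$ occurring in $f$ satisfies $n\le23m$.

For given $l,s,t$ there is at most one standard monomial of height $n$, because $5i+7j$ determines $i$ and $j\le4$. So the coefficient of $w^n$ in $\Psi(f)$ is
$$\sum_{s,t}\varphi_{st}(1+y_1)\,T^sy_2^t ,$$
where the coefficients of the one-variable polynomials $\varphi_{st}$ are exactly the coefficients in $f$ of the standard monomials of height $n$. Choose $s,t$ with $\varphi_{st}\ne0$, and put $e=m-2s-t$. By the definition of height,
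$$0\le\deg\varphi_{st}\le n/23-2s-t\le e .$$

The polynomials $y_1,y_2,T$ are weighted homogeneous coordinates of orders $1,1,2$. Since $f\in H_m$, the polynomial $\varphi_{st}(1+y_1)$ is divisible by $y_1^e$. Consequently $n=23m$, and $\varphi_{st}(y)$ is a nonzero multiple of $(y-1)^e$.

If $e=0$, then $F^s\sigma^t$ occurs in $f$, contrary to our assumption. If $e\ge1$, then the coefficient of $y^{e-1}$ in $\varphi_{st}$ is nonzero. It belongs to a standard monomial with $l=e-1$ and $5i+7j=23$, which contradicts \eqref{gap}.
\end{proof}

By Lemma \ref{F}, $F(0,b,c)$ is $b^5-\frac\mu2c^2$ plus terms $b^jc^l$ with $2j+5l>10$. By the implicit function theorem, over an algebraic closure of $\kk$ there is a formal arc
$$a=\sigma=0,\qquad b=\tau^2,\qquad c=\sqrt{2/\mu}\;\tau^5(1+O(\tau))$$
on which $F$ vanishes. For $f\in\hO$, let $\delta(f)\in\{0,1,\dots,\infty\}$ be the order in $\tau$ of the restriction of $f$ to this arc. Then $\delta(f_1f_2)=\delta(f_1)+\delta(f_2)$ and $\delta(f_1+f_2)\ge\min(\delta(f_1),\delta(f_2))$.

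\begin{Cor}\label{min}
For every $m\ge1$ we have $\min\{\delta(f)\mid f\in I_m\}=5m+2$.
\end{Cor}

\begin{proof}
The only standard monomials that do not vanish on the arc are the $b^jc^l$, and $\delta(b^jc^l)=2j+5l$. For $e\ge1$ and $0\le j\le 4$, the inequality $7j+23l>23e$ means
\begin{equation}\label{cases}
l\ge e+1\ \ (j=0),\qquad l\ge e\ \ (j=1,2,3),\qquad l\ge e-1\ \ (j=4).
\end{equation}
For $e=m$, this implies $2j+5l\ge5m+2$. By Lemma \ref{height}, $\delta\ge5m+2$ on $I_m$.

To see that equality occurs, call a standard monomial \emph{low} if it has $i=0$, its height is at most $23m$, and it is not of the form $F^s\sigma^t$ with $2s+t=m$. Fix $s,t$ and let $e=m-2s-t$. If $e\le0$, there are no low monomials with these $s,t$. If $e\ge1$, then by \eqref{cases} there are $(e+1)+3e+(e-1)=5e$ of them. The total number of low monomials is therefore $5d_m$.

Let $B\subset\hO$ be the subspace of series containing no low monomial. It has codimension $5d_m$. It contains the ideal $I_m\hO+a\hO$, by Lemma \ref{height} and because $a\hO$ involves only standard monomials with $i\ge1$. By Lemma \ref{length}, this ideal has codimension at most $5d_m$, since completion does not change a quotient of finite length. Hence $B=I_m\hO+a\hO$.

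The monomial $bc^m$ has height $23m+7$, so it lies in $B$. Write $bc^m=ag_0+\sum g_jf_j$ with $f_j\in I_m$ and $g_j\in\hO$. As $\delta(bc^m)=5m+2$ and $\delta(a)=\infty$, one of the $f_j$ has $\delta(f_j)\le5m+2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

By Lemma \ref{structure} it suffices to treat the whole of $\R^4$. Suppose that $\cK(g)=\bigoplus q^{-m}I_m$ is finitely generated. Then, for some $m_0\ge1$, it is generated by $\cR$, by $q$, and by elements $q^{-m_j}f_j$ with $f_j\in I_{m_j}$ and $1\le m_j\le m_0$.

Take $m>m_0$. The function $q$ is algebraically independent of $\cR$, so we may compare powers of $q$. We find that every $f\in I_m$ is a sum of products
$$f_0\,f_{j_1}\cdots f_{j_n},\qquad f_0\in\cR,\quad m_{j_1}+\dots+m_{j_n}\ge m .$$
Since $m>m_0$, each product has $n\ge2$. By Corollary \ref{min}, the value of $\delta$ on it is at least
$$(5m_{j_1}+2)+\dots+(5m_{j_n}+2)\ge5m+4 .$$
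Thus $\delta\ge5m+4$ on $I_m$, which contradicts Corollary \ref{min}. \qed

\section{Proof of Theorem \ref{ranks}}

\subsection{The metric and the Killing tensor}

Choose coprime integers $r_1>r_2\ge1$ such that $r_1+r_2=r+1$ and the number
$$\varepsilon=\sqrt{2/(r_1^2+r_2^2)}$$
is irrational. This is always possible. If $r$ is even, take $(r/2+1,\,r/2)$; then $r_1^2+r_2^2$ is odd. If $r=2n-1$, take $(n+1,n-1)$ for even $n$ and $(n+2,n-2)$ for odd $n$. Then $\varepsilon^{-2}$ is $n^2+1$ or $n^2+4$, and is not a square.

Put $\lambda_j=\varepsilon r_j$, so that $\lambda_1^2+\lambda_2^2=2$, and let
$$A(u)=\frac{\diag(1-\lambda_1^2,\,1-\lambda_2^2)}{(1+u^2)^2}=\frac{\kappa\,\diag(-1,1)}{(1+u^2)^2},\qquad\kappa=\frac{r_1^2-r_2^2}{r_1^2+r_2^2}.$$
For $r=3$ we have $(r_1,r_2)=(3,1)$ and $\kappa=4/5$.

The function $\sqrt{1+u^2}\,e^{\ii\lambda\theta}$ solves $\xi''=(1-\lambda^2)(1+u^2)^{-2}\xi$. By \eqref{integrals}, the functions
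$$Z_j=\sqrt{1+u^2}\;e^{\ii\lambda_j\theta}\Bigl(p_j-qx_j\frac{u+\ii\lambda_j}{1+u^2}\Bigr),\qquad j=1,2,$$
are integrals, and $\cR=\C[Z_1,\bar Z_1,Z_2,\bar Z_2,G,K]$. Consider
$$\Phi=\operatorname{Im}\bigl(Z_1^{r_2}\bar Z_2^{r_1}\bigr),\qquad\Gamma=G\bigl(|Z_1|^2+|Z_2|^2\bigr)-G^2-K^2 .$$
We have $r_2\lambda_1=r_1\lambda_2$, and on $\{q=0\}$ we have $G=|p|^2$ and $K=u|p|^2$. So both $\Phi$ and $\Gamma$ belong to $I_1$. In particular,
$$Q=\Phi/q$$
is a real Killing tensor of rank $r$. Expanding to first order in $q$, we find
\begin{align}
Q|_{q=0}&=\varepsilon r_1r_2\,(1+u^2)^{(r-1)/2}\,p_1^{r_2-1}p_2^{r_1-1}(x_2p_1-x_1p_2),\label{Q0}\\
\partial_{p_u}(\Gamma/q)|_{q=0}&=-2(1+u^2)|p|^2 .\label{G0}
\end{align}

\subsection{Relations of small degree}

\begin{Lemma}\label{small}
Every $f\in I_1$ of degree at most $r$ in the momenta is divisible by $\Gamma$ in $\cR$.
\end{Lemma}

\begin{proof}
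For $n=(n_1,n_2)\in\mathbb Z^2$, let $Z^n$ be the product $Z_1^{n_1}Z_2^{n_2}$, where a negative power of $Z_j$ stands for the corresponding positive power of $\bar Z_j$. Put $|n|=|n_1|+|n_2|$. We can write
$$f=\sum_{|n|\le r}Z^n\,g_n\bigl(|Z_1|^2,|Z_2|^2,G,K\bigr)$$
with polynomials $g_n$. On $\{q=0\}$, the factor $g_n$ becomes a polynomial in $u,p_1^2,p_2^2$, and
$$Z^n=e^{\ii\varepsilon(r_1n_1+r_2n_2)\theta}(1+u^2)^{|n|/2}p_1^{|n_1|}p_2^{|n_2|}.$$

Terms with different $n\bmod2$ have different parities in $p_1,p_2$. The functions $e^{\ii\varepsilon j\theta}$, $j\in\mathbb Z$, are linearly independent over the rational functions of $u$, because they have distinct monodromy factors around $u=\ii$. So the terms with indices $n\ne n'$ can cancel only if $n\equiv n'\bmod2$ and $r_1n_1+r_2n_2=r_1n_1'+r_2n_2'$. Since $r_1,r_2$ are coprime, $n-n'$ would then be a nonzero even multiple of $(r_2,-r_1)$. This gives $|n|+|n'|\ge2(r+1)$, which is impossible.

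Thus each $g_n$ vanishes at all points $\bigl((1+u^2)p_1^2,\,(1+u^2)p_2^2,\,|p|^2,\,u|p|^2\bigr)$. These points form a three-dimensional, hence Zariski dense, subset of the irreducible quadric $\Gamma=0$ in $\C^4$. So $\Gamma$ divides $g_n$.
\end{proof}

\subsection{Proof of Theorem \ref{ranks}}

Suppose that $Q$ is a polynomial in Killing tensors of rank less than $r$. Decompose these tensors according to Lemma \ref{structure} and compare the coefficients of $q^{-1}$. We obtain that $\Phi$ is a linear combination of products $f_1\cdots f_n$, where
$$f_j\in I_{m_j},\qquad \deg f_j-m_j<r,\qquad m_1+\dots+m_n=1 .$$
If the positive $m_j$ add up to at least $2$, the product lies in $I_2$. Otherwise one $m_j$ equals $1$ and the others vanish. The corresponding factor lies in $I_1$ and has degree at most $r$, so it is divisible by $\Gamma$ by Lemma \ref{small}.

Therefore $\Phi-\Gamma f\in I_2$ for some $f\in\cR$. Dividing by $q$, we get
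$$Q|_{q=0}=(\Gamma/q)|_{q=0}\cdot f|_{q=0}.$$
Neither $Q|_{q=0}$ nor $f|_{q=0}$ depends on $p_u$. Differentiating with respect to $p_u$ and using \eqref{G0}, we obtain $f|_{q=0}=0$. Hence $Q|_{q=0}=0$, which contradicts \eqref{Q0}. \qed

\end{document}
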